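\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\def\q{\hspace*{\fill}$\Box$\medskip}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-jumping entropies of hereditary properties of digraphs and coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy of a hereditary property $\PP$ of $k$-edge-coloured complete graphs is the limit of $\log_2|\PP_n|/\binom n2$. A number $\alpha$ is a jump for $k$ if some interval $(\alpha,\alpha+c)$ contains no entropy. For $k=2$, the theorem of Alekseev and of Bollob\'as and Thomason lists all entropies, and every number in $[0,1)$ is a jump. Falgas-Ravry, O'Connell and Uzzell asked which entropies occur for $k\ge3$. The cases $k=3$ and $k=4$ include oriented graphs and digraphs. In this paper, we settle the jump problem for every $k$. For $k=3$, every number is a jump, and the entropies are exactly the Lagrangians of finite symmetric matrices with entries in $\{0,1,\log_23\}$. For every $k\ge4$ there are non-jumps. The smallest is $\log_2\sqrt6$, and it is the only one below $4/3$. Furthermore, for $k\ge4$ we characterise the entropies below $4/3$ and show that every number in $[10/7,\log_2k]$ is an entropy.

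\medskip
{\em Keywords}: Jumping number, hereditary property, entropy, digraph, Lagrangian
\end{abstract}

\section{Introduction}
All logarithms are to base $2$. A {\em $k$-colouring} on $[n]$ is a map $\chi:\binom{[n]}2\to[k]$. A {\em property} is a sequence $\PP=(\PP_n)_{n\ge1}$, where $\PP_n$ is a non-empty set of $k$-colourings on $[n]$. It is {\em order-hereditary} if the restriction of a member to any set of vertices, relabelled in increasing order, is again a member. It is {\em hereditary} if it is also closed under permutations of the vertices. A pair $i<j$ has three possible states in an oriented graph, and four in a digraph (no loops, opposite arcs allowed). So hereditary classes of oriented graphs and of digraphs are order-hereditary properties with $k=3$ and $k=4$, respectively.

The {\em entropy} of an order-hereditary property is
$$h(\PP)=\lim_{n\to\infty}\frac{\log|\PP_n|}{\binom n2}.$$
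The limit exists by Theorem \ref{count} below. Denote
$$H_k=\{h(\PP):\PP\text{ is an order-hereditary property of $k$-colourings}\}.$$
Lemma \ref{closure} shows that hereditary properties alone give the same set $H_k$. It also shows that $H_3$ and $H_4$ are the sets of entropies of hereditary classes of oriented graphs and of digraphs.

\begin{defi}
A number $\alpha\in[0,\log k)$ is a {\em jump} for $k$ if $H_k\cap(\alpha,\alpha+c)=\emptyset$ for some $c>0$. Otherwise it is a {\em non-jump}.
\end{defi}

Alekseev \cite{A} and Bollob\'as and Thomason \cite{BT} proved that the entropies of hereditary properties of graphs are
$$0,\ \tfrac12,\ \tfrac23,\ \tfrac34,\ \dots\quad\text{and}\quad1.$$
Much less is known for more colours. Alekseev and Sorochan \cite{AS} showed that $0$ is a jump for every $k$. Falgas-Ravry, O'Connell and Uzzell \cite{FOU} and, independently, Terry \cite{T} reduced the entropy of a given property to an extremal problem. The authors of \cite{FOU} posed the problem of determining the possible entropies for $k\ge3$. To our knowledge, it was not known for any $k\ge3$ whether every number is a jump.

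The corresponding question for Tur\'an densities is the jumping constant conjecture of Erd\H os. Frankl and R\"odl \cite{FR} disproved it for hypergraphs by adding a sparse structure to a dense construction. Yan and Peng \cite{YP} obtained smaller non-jumps, and irrational ones, by choosing the dense construction carefully. Liu and Pikhurko \cite{LP} found intervals of hypergraph Tur\'an densities. For multigraphs, Brown, Erd\H os and Simonovits \cite{BES} proved the conjecture for multiplicity two, and R\"odl and Sidorenko \cite{RS} disproved it for multiplicity at least four. Like those of \cite{FR,YP}, our constructions for entropies add a sparse structure to a dense one.

\begin{theo}\label{nonjump}
$\log\sqrt6=1.2924\ldots$ is not a jump for any $k\ge4$.
\end{theo}

A refinement of the construction gives a whole interval.

\begin{theo}\label{interval}
For every $k\ge4$ we have $[10/7,\log k]\subseteq H_k$.
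\end{theo}

A {\em $k$-matrix} is a finite symmetric matrix whose entries lie in $\{\log1,\dots,\log k\}$. Its {\em Lagrangian} is
$$\lambda(M)=\max\Big\{x^TMx: x\ge0,\ \sum_v x_v=1\Big\}.$$
Let $\Lambda_k$ be the countable set of Lagrangians of $k$-matrices. The next theorem shows that Theorem \ref{nonjump} is best possible, both in the number of colours and in the value.

\begin{theo}\label{jump}
\begin{enumerate}
\item[i)] $H_3=\Lambda_3$, and every number in $[0,\log3)$ is a jump for $k=3$.
\item[ii)] Let $k\ge4$. Then $H_k\cap[0,4/3)=\Lambda_k\cap[0,4/3)$, and every number in $[0,4/3)$ other than $\log\sqrt6$ is a jump for $k$.
\end{enumerate}
\end{theo}

Combining the three theorems, we obtain the following.

\begin{coro}
The entropies of hereditary classes of oriented graphs form a well-ordered set. For digraphs they do not, and the smallest non-jump is $\log\sqrt6$. For every real $b\in[2^{10/7},4]$, some hereditary class has $b^{(1+o(1))\binom n2}$ digraphs on $[n]$.
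\end{coro}

Thus the jump problem is settled for every $k$, and the problem of \cite{FOU} on the possible entropies is settled for $k=3$. For $k\ge4$ it is settled outside the range $[4/3,10/7)$. We do not determine $H_k$ inside that range.

Theorems \ref{nonjump}, \ref{interval} and \ref{jump} are proved in Sections \ref{secnonjump}, \ref{secinterval} and \ref{secjump}. Section \ref{secprelim} collects the tools, states where they come from, and outlines the arguments.

\section{Preliminaries and Sketch of the proof}\label{secprelim}
Throughout the paper we put
$$L=\log3=1.58496\ldots,\qquad d=L-1,\qquad g=2-L=1-d,$$
and $\alpha_0=(1+L)/2=\log\sqrt6$. The all-ones vector and matrix are $\one$ and $J$.

\subsection{Templates}
A {\em template} $t$ on $[n]$ assigns a non-empty set $t(e)\subseteq[k]$ to each pair $e$. It {\em lies in} $\PP$ if every colouring $\chi$ with $\chi(e)\in t(e)$ for all $e$ belongs to $\PP_n$. Let $\ex(n,\PP)$ be the maximum of $\sum_e\log|t(e)|$ over templates on $[n]$ lying in $\PP$. If $\PP$ is order-hereditary, then restrictions of such templates also lie in $\PP$. By averaging, $\ex(n,\PP)/\binom n2$ is non-increasing. We use two known theorems.

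\begin{theo}[\cite{FOU}]\label{count}
For every order-hereditary property $\PP$ of $k$-colourings, $\log|\PP_n|=\ex(n,\PP)+o(n^2)$.
\end{theo}

\begin{theo}[\cite{E}]\label{box}
Fix $m,s$ and $\eta>0$. For large $n$, every $m$-uniform hypergraph with $n$ vertices and at least $\eta n^m$ edges contains a complete $m$-partite $m$-uniform hypergraph with parts of size $s$.
\end{theo}

\subsection{Properties of the Lagrangian function}
We call the indices of a $k$-matrix $M$ its {\em vertices}, and $M_{uv}$ the {\em weight} of the pair $uv$. The first lemma adapts arguments of Brown and Simonovits \cite{BS} and Pikhurko \cite{P} for Tur\'an densities.

\begin{lemma}\label{closure}
The following are equivalent.
\begin{enumerate}
\item[i)] $\alpha\in H_k$.
\item[ii)] $\alpha$ is a limit of Lagrangians of $k$-matrices with zero diagonal.
\item[iii)] $\alpha$ lies in the closure of $\Lambda_k$.
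\item[iv)] $\alpha$ is the entropy of a hereditary property of $k$-colourings.
\end{enumerate}
Moreover, every member of $H_3$ (of $H_4$) is the entropy of a hereditary class of oriented graphs (of digraphs).
\end{lemma}

{\em Proof.} The implications ii)$\Rightarrow$iii) and iv)$\Rightarrow$i) are immediate.

Suppose that $\alpha=h(\PP)$, and fix $m\ge2$. Take an optimal template $t$ on $[n]$ and give each pair $e$ the weight $\log|t(e)|$. The average weight is at least $\alpha$, and all weights are at most $\log k$. So a proportion of the $m$-sets that is bounded away from zero has average weight at least $\alpha-1/m$. A positive proportion of these, listed in increasing order, induce the same $m\times m$ matrix $M$ with zero diagonal.

Label the vertices randomly by $[m]$, and keep those of these $m$-sets whose $i$th vertex has label $i$ for every $i$. Theorem \ref{box} now gives disjoint sets $V_1,\dots,V_m$ of any prescribed size $s$ such that all pairs between $V_i$ and $V_j$ have weight $M_{ij}$. There are finitely many choices of $M$, so one of them works for all $s$. Let $x$ be optimal for $M$. Restricting $t$ to $\lfloor x_is\rfloor$ vertices of each $V_i$ and letting $s\to\infty$ gives $\lambda(M)\le\alpha$. The uniform vector gives $\lambda(M)\ge(1-1/m)(\alpha-1/m)$. This proves i)$\Rightarrow$ii).

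Now suppose that $\lambda(M_i)\to\alpha$. Let $Q_n(M)$ consist of the colourings $\chi$ on $[n]$ for which some map $\phi$ from $[n]$ to the vertices of $M$ satisfies $\log\chi(uv)\le M_{\phi(u)\phi(v)}$ for all pairs $uv$. After passing to a diagonal subsequence, for each $n$ the set $Q_n(M_i)$ is eventually constant. Call its eventual value $\PP_n$. Then $\PP$ is hereditary.

If $t$ lies in $\PP$, then the colouring $\chi(e)=\max t(e)$ belongs to $\PP_n$ and satisfies $\chi(e)\ge|t(e)|$. Hence $\ex(n,\PP)\le\lambda(M_i)n^2/2$ for large $i$. In the other direction, choose the values of $\phi$ independently according to an optimal vector of $M_i$, and allow on each pair $uv$ all colours up to $2^{(M_i)_{\phi(u)\phi(v)}}$. For large $i$ this template lies in $\PP$, and taking expectations gives $\ex(n,\PP)\ge\lambda(M_i)\binom n2$. By Theorem \ref{count}, $h(\PP)=\alpha$. This proves iii)$\Rightarrow$iv).

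Finally, for $k=3$ or $4$, read the members of $\PP$ as oriented graphs or digraphs, and close under isomorphism. The resulting class is hereditary, and it has between $|\PP_n|$ and $n!|\PP_n|$ members on $[n]$. \q

Call $M$ {\em reduced} if its diagonal is zero and every proper principal submatrix has a smaller Lagrangian. The matrices in Lemma \ref{closure} ii) may be taken to be reduced. The next fact is standard; see \cite{S}.

\begin{fact}\label{reduced}
Let $M$ be reduced, with optimal vector $x$. Then
\begin{enumerate}
\item[i)] $Mx=\lambda(M)\one$;
\item[ii)] $z^TMz\le\lambda(M)(\one^Tz)^2$ for every real vector $z$;
\item[iii)] $M_{uv}\ge1$ whenever $u\ne v$.
\end{enumerate}
\end{fact}

{\em Proof.} All entries of $x$ are positive, so Lagrange multipliers give i). Put $y=z-(\one^Tz)x$. Then $\one^Ty=0$ and $y^TMx=0$. Since $x+\varepsilon y$ is feasible for small $\varepsilon$, we get $y^TMy\le0$, which is ii). If $M_{uv}=0$, then moving all of $x_u$ to $v$ does not change $x^TMx$. This is impossible in a reduced matrix, so iii) holds. \q

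\begin{fact}\label{convex}
Suppose that $D=LJ-M$ is positive semidefinite and that $Dy=\one$ for some $y\ge0$. Then $\lambda(M)=L-1/(\one^Ty)$.
\end{fact}

{\em Proof.} For feasible $x$, the Cauchy--Schwarz inequality gives
$$1=(x^TDy)^2\le(x^TDx)(\one^Ty).$$
Equality holds for $x=y/(\one^Ty)$. \q

\begin{fact}\label{join}
Let $w=\log j$ with $2\le j\le k$, and let $\alpha\in H_k$ with $\alpha<w$. Define $\alpha'$ by $\frac1{w-\alpha'}=\frac1{w-\alpha}+\frac1w$. Then $\alpha'\in H_k$.
\end{fact}

{\em Proof.} By Lemma \ref{closure} and continuity, we may assume that $\alpha=\lambda(M)$. Add a vertex with diagonal entry $0$ and with weight $w$ to all other vertices. The new Lagrangian is $w-\min_{0\le p\le1}\big((w-\alpha)(1-p)^2+wp^2\big)=\alpha'$. \q

\subsection{Rooted trees}
Let $T$ be a rooted tree with adjacency matrix $A$ and root $r$. Call $T$ {\em admissible} if $I-gA$ is positive definite. In that case the vector
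$$v_T=(I-gA)^{-1}e_r=\sum_{j\ge0}g^jA^je_r$$
is non-negative. Let $G(T)\ge1$ be its entry at the root, and let $\mu(T)$ be the sum of its entries.

Suppose that the subtrees $T_1,\dots,T_q$ at the children of the root are admissible, and put $\sigma=\sum_iG(T_i)$. The Schur complement of $I-gA$ at the root is $1-g^2\sigma$. If it is positive, then $T$ is admissible, and the restriction of $v_T$ to $T_i$ is $gG(T)v_{T_i}$. Hence
\begin{equation}\label{rec}
G(T)=f(\sigma):=\frac1{1-g^2\sigma},\qquad \mu(T)=G(T)\Big(1+g\sum_i\mu(T_i)\Big).
\end{equation}
Let $\gamma=1.28398\ldots$ be the smaller fixed point of $f$. The following lemma is proved in Section \ref{sectree}.

\begin{lemma}\label{tree}
For every $z\in[\gamma,\gamma+1]$ and $\varepsilon>0$, there is an admissible tree $T$ with $z-\varepsilon\le G(T)\le z$ and $\mu(T)\le27$.
\end{lemma}

Its proof is a version of Shearer's greedy construction \cite{Sh} of trees with nearly prescribed spectral radius. What we add is the bound on $\mu(T)$.

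\subsection{Sketch of the proofs}
Theorems \ref{nonjump} and \ref{interval} are proved in two steps, the first of which resembles the constructions in \cite{FR,YP}.

Step 1. Take two parts $X,Y$ with two colours available inside each part and three between them. The limiting value is $\alpha_0$, but a weighting $x$ of finite parts falls short by at least $\sum x_v^2$. Allow a fourth colour on a sparse graph between $X$ and $Y$, chosen so that the gain just exceeds this shortfall.

Step 2. Bound the Lagrangian of the whole construction from above. In Theorem \ref{nonjump}, this shows that the excess over $\alpha_0$ can be arbitrarily small. In Theorem \ref{interval}, the sparse graph is a tree rooted in a third part. We compute the Lagrangian exactly and tune it by Lemma \ref{tree}.

For Theorem \ref{jump}, we show that a large reduced matrix differs from a bounded pattern only on a sparse graph. Under the hypotheses of the theorem, each edge of this graph changes a weight by at least $d$. Since $d\sqrt3>1$, the graph has bounded components and produces no gain. The use of Ramsey's theorem and semidefiniteness here comes from work on spherical codes \cite{BDKS,JP,JTYZZ}. Related quadratic programs with two weights are studied in \cite{MT,CMM}.

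\section{Proof of Theorem \ref{nonjump}}\label{secnonjump}
{\em Proof.} Fix $\eta>0$. The number $g^{-2}-4=1.805\ldots$ lies in the interior of $[\gamma,\gamma+1]$. So Lemma \ref{tree} gives an admissible tree $T$ with
$$1<g^2(4+G(T))<1+\eta.$$
Form a tree $F$ by joining a new root $r$ to the root of $T$ and to four new leaves. Let $A$ be its adjacency matrix and $\rho$ its spectral radius. The Schur complement of $I-gA$ at $r$ lies in $(-\eta,0)$. Thus $I-gA$ is not positive semidefinite, while $I-gA+\eta e_re_r^T$ is positive definite. Therefore
$$1<g\rho<1+\eta.$$

Let $X$ and $Y$ be two copies of $V(F)$, and consider the $4$-matrix
$$M=\begin{pmatrix}J-I&LJ+gA\\ LJ+gA&J-I\end{pmatrix}.$$
Let $(x,y)$ be a feasible vector, and put $p=\one^Tx$. Its value is
$$1+2dp(1-p)-\|x\|^2-\|y\|^2+2g\,x^TAy.$$
The first two terms sum to at most $\alpha_0$, with equality at $p=1/2$. The remaining terms sum to at most $(g\rho-1)(\|x\|^2+\|y\|^2)$, which is less than $\eta$. Both bounds are attained when $x=y$ is the Perron vector of $A$ scaled to have sum $1/2$, and then the second bound is positive. Hence
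$$\alpha_0<\lambda(M)<\alpha_0+\eta.$$
By Lemma \ref{closure}, $\lambda(M)\in H_k$ for every $k\ge4$. As $\eta$ is arbitrary, $\alpha_0$ is not a jump. \q

It remains to supply the trees.

\subsection{Proof of Lemma \ref{tree}}\label{sectree}
We prove by induction on $j\ge0$ that for every $z\in[\gamma,\gamma+1]$ there is an admissible tree $T$ with
$$z-2(0.9)^j\le G(T)\le z,\qquad \mu(T)\le27,\qquad\text{and}\quad\mu(T)\le24.3\ \text{ if }z\le2.056.$$
For $j=0$, take a single vertex.

For the induction step we use two small trees. A single vertex has $G=\mu=1$. By (\ref{rec}), a single edge has
$$G=b:=\frac1{1-g^2}=1.20810\ldots,\qquad\mu=\frac1{1-g}=\frac1d.$$
Put $s=f^{-1}(z)$. Then $\gamma\le s\le f^{-1}(\gamma+1)<3.2636$. Choose a new target $z'$ and an extra tree as follows.

If $s\le\gamma+1$, put $z'=s$ and take no extra tree.

If $\gamma+1<s\le\gamma+b$, put $z'=s-1$ and take a single vertex.

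If $s>\gamma+b$, put $z'=s-b$ and take a single edge.

In every case $z'\in[\gamma,\gamma+1]$, and in the last two cases $z'<2.056$. Let $T'$ be the tree given for $z'$ and $j$. Form $T$ by joining a new root to the roots of $T'$ and of the extra tree, if there is one.

The sum $\sigma$ in (\ref{rec}) satisfies $s-2(0.9)^j\le\sigma\le s$. So $T$ is admissible and $G(T)\le z$. On $[\sigma,s]$ we have $f'=g^2f^2\le g^2(\gamma+1)^2<0.9$. Hence $G(T)\ge z-2(0.9)^{j+1}$.

In the first case $z\le f(\gamma+1)<1.65$, so
$$\mu(T)\le1.65(1+27g)<24.3.$$
In the other two cases,
$$\mu(T)\le z\Big(1+\frac gd+24.3g\Big)<11.8z.$$
This is less than $24.3$ if $z\le2.056$, and less than $27$ if $z\le\gamma+1$. The induction is complete. \q

\section{Proof of Theorem \ref{interval}}\label{secinterval}
For $N>0$, put $\psi(N)=N/(1+dN)$. The function $\psi$ is increasing and concave, and it tends to $1/d$. The following lemma is proved in Section \ref{secvalue}.

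\begin{lemma}\label{value}
Let $N>25$ be real, let $q\ge0$, and let $n_1,\dots,n_q$ be positive integers. Put
$$C=\frac2d+\psi(N)+\sum_{i=1}^q\psi(n_i).$$
Then $L-1/C\in H_4$.
\end{lemma}

{\em Proof of Theorem \ref{interval}.} As $N$ varies, $\psi(N)$ covers the interval $(\psi(25),1/d)$. For every integer $j\ge3$ we have
$$\psi(j+1)-\psi(j)\le\frac1{(1+3d)(1+4d)}<\frac1{d(1+25d)}=\frac1d-\psi(25),$$
because $13d^2-6d-1<0$. Hence the numbers $\psi(N)+\psi(j)$ with $N>25$ and $j\ge3$ cover
$$\big(\psi(25)+\psi(3),\,2/d\big)\supseteq[2.69,3.41].$$
This interval is longer than $\psi(1)=1/L<0.64$. Adding copies of $\psi(1)$, we see that $C$ takes every value that is at least $2/d+2.69$, and in particular every value that is at least $6.11$. Now $L-1/6.11<10/7$, and $H_4$ is closed. So $[10/7,\log3]\subseteq H_4\subseteq H_k$.

Suppose that $[10/7,\log j]\subseteq H_k$ for some $3\le j<k$, and put $w=\log(j+1)\ge2$. The map $\alpha\mapsto1/(w-\alpha)$ sends this interval to one of length
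$$\frac1{\log(1+1/j)}-\frac1{w-10/7}\ge\frac1g-\frac74>\frac12\ge\frac1w.$$
Its translates by the non-negative multiples of $1/w$ therefore cover a half-line. Repeated use of Fact \ref{join} gives $[10/7,w)\subseteq H_k$, and $w\in H_k$ by closedness. The theorem follows by induction on $j$. \q

\subsection{Proof of Lemma \ref{value}}\label{secvalue}
Write $N=\ell+z$ with $\ell$ a non-negative integer and $z\in[\gamma,\gamma+1]$. By Lemma \ref{tree}, there is an admissible tree $T$ with $\mu(T)\le27$ for which $N_0=\ell+G(T)$ exceeds $25$ and is as close to $N$ as we wish. Since $H_4$ is closed, it suffices to treat $N=N_0$.

We define a $4$-matrix $M$ whose vertices are divided into the following parts.
\begin{itemize}
\item $Z_0$ consists of the root of $T$ and $\ell$ further vertices.
\item $Z_i$ consists of $n_i$ vertices, for $1\le i\le q$.
\item $X$ consists of the vertices of $T$ of odd depth and a further vertex $p_X$.
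\item $Y$ consists of the vertices of $T$ of positive even depth and a further vertex $p_Y$.
\end{itemize}
Distinct vertices in the same part have weight $1$. Vertices in different parts have weight $L$, except that the edges of $T$ have weight $2$. The diagonal entries are $1$ at $p_X$ and $p_Y$, and $0$ elsewhere.

Then $LJ-M=dB+R$. Here $B_{uv}=1$ if $u$ and $v$ lie in the same part, and $B_{uv}=0$ otherwise. The matrix $R$ is block diagonal: it equals $I-gA$ on $V(T)$, where $A$ is the adjacency matrix of $T$, it is zero at $p_X$ and $p_Y$, and it is the identity on the remaining vertices. Both $B$ and $R$ are positive semidefinite.

Put $u_0=1/(1+dN_0)$ and $u_i=1/(1+dn_i)$. Define $y$ to be $u_0v_T$ on $V(T)$, and to be $u_i$ on each remaining vertex of $Z_i$, for $0\le i\le q$. Choose its entries at $p_X$ and $p_Y$ so that $y$ has sum $1/d$ on each of $X$ and $Y$. These two entries are non-negative, because
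$$u_0\big(\mu(T)-G(T)\big)\le26u_0\le\Big(N_0+\frac1d\Big)u_0=\frac1d.$$

On $X\cup Y$ we have $Ry=0$ and $dBy=1$. On $Z_0$ we have $Ry=u_0$ and $dBy=dN_0u_0$. On $Z_i$ with $i\ge1$ we have $Ry=u_i$ and $dBy=dn_iu_i$. Thus $(LJ-M)y=\one$, and
$$\one^Ty=\frac2d+\psi(N_0)+\sum_{i=1}^q\psi(n_i).$$
Fact \ref{convex} and Lemma \ref{closure} complete the proof. \q

\section{Proof of Theorem \ref{jump}}\label{secjump}
The theorem is a consequence of the following lemma, proved in Section \ref{seccompact}.

\begin{lemma}\label{compact}
Let $M_1,M_2,\dots$ be reduced $k$-matrices with $\lambda_n:=\lambda(M_n)\to\alpha$. Suppose that one of the following holds:
\begin{enumerate}
\item[a)] $k=3$ and $\alpha<L$;
\item[b)] $k\ge4$, $\alpha<4/3$ and $\alpha\ne\alpha_0$.
\end{enumerate}
Then $\alpha\in\Lambda_k$, and $\lambda_n\le\alpha$ for infinitely many $n$.
\end{lemma}

{\em Proof of Theorem \ref{jump}.} Lemma \ref{closure} gives $\Lambda_k\subseteq H_k$. Conversely, every $\alpha\in H_k$ is a limit of Lagrangians of reduced matrices, so $\alpha\in\Lambda_k$ under a) or b). The two remaining values are Lagrangians as well: $L$ is that of the $1\times1$ matrix $(L)$, and $\alpha_0$ is that of $\left(\begin{smallmatrix}1&L\\L&1\end{smallmatrix}\right)$.

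If $\alpha$ is a non-jump, then Lemma \ref{closure} gives reduced matrices with $\lambda_n\to\alpha$ and $\lambda_n>\alpha$ for all $n$. Under a) or b), this contradicts Lemma \ref{compact}. \q

\subsection{Proof of Lemma \ref{compact}}\label{seccompact}
If infinitely many $M_n$ have the same order, then some matrix occurs infinitely often and we are done. So assume that the orders tend to infinity. We pass to subsequences freely, and write $M$ and $V$ for $M_n$ and its vertex set.

A set depending on $n$ is {\em large} if its size tends to infinity. A {\em $1$-clique} is a set in which all pairs of distinct vertices have weight $1$, and a {\em cluster} is a large $1$-clique. By Fact \ref{reduced} iii), every pair of distinct vertices has weight $1$ or weight at least $L$. A set of $s$ vertices with all weights at least $L$ forces $\lambda_n\ge L(1-1/s)$. Since $\alpha<L$, such sets have bounded size. By Ramsey's theorem, every large set contains a cluster.

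\begin{claim}\label{almost}
There is a constant $\Delta=\Delta(k)$ with the following property. For every $1$-clique $K$ and every vertex $u$, the weights $M_{uv}$ with $v\in K$ are all equal, with at most $\Delta$ exceptions.
\end{claim}

{\em Proof.} If $u\in K$, there is just one exception. Let $u\notin K$. Suppose that $u$ has weight $w$ to all of $U\subseteq K$ and weight $w'<w$ to all of $U'\subseteq K$, where $|U|=|U'|=s$. Apply Fact \ref{reduced} ii) to
$$z=e_u+\tfrac12(w-w')(\one_U-\one_{U'}).$$
It gives $s(w-w')^2/2\le\log k$. Since $w-w'\ge\log\frac k{k-1}$, the number $s$ is bounded in terms of $k$. So all but one of the at most $k$ values occur a bounded number of times. \q

Choose $m$ maximal such that, along some subsequence, there are disjoint clusters $K^1,\dots,K^m$ with all weights between different clusters at least $L$. Such an $m\ge1$ exists by the remarks above. Pass to this subsequence. For a vertex $u$, let $w_i(u)$ be the weight that $u$ has to all but at most $\Delta$ vertices of $K^i$. For large $n$, each $w_i(u)$ is $1$ or at least $L$.

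\begin{claim}\label{onecluster}
In case b) we have $m=1$.
\end{claim}

{\em Proof.} Suppose that $m\ge2$. Giving mass $1/2$ uniformly to each of $K^1$ and $K^2$ shows that $\alpha\ge\alpha_0$.

Suppose that for infinitely many $n$ some vertex $u$ has $w_1(u)+w_2(u)>1+L$. Up to symmetry, either $w_1(u),w_2(u)\ge L$, or $w_1(u)=1$ and $w_2(u)\ge2$. Distribute mass over $K^1$, $K^2$ and $u$, uniformly within each cluster. Use the proportions $(3,3,1)/7$ in the first case and $(1,4,2)/7$ in the second. We obtain
$$\alpha\ge\min\Big\{\frac{18+30L}{49},\ \frac{53+8L}{49}\Big\}>\frac43,$$
a contradiction.

So for large $n$ every vertex $u$ has $w_1(u)+w_2(u)\le1+L$. Let $x$ be an optimal vector. By Fact \ref{reduced} i), $(Mx)_v=\lambda_n$ for every $v$. Average this identity over $K^1$ and over $K^2$. By Claim \ref{almost},
$$\lambda_n=\sum_ux_u\frac{w_1(u)+w_2(u)}2+o(1)\le\alpha_0+o(1).$$
Hence $\alpha=\alpha_0$, which b) excludes. \q

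We will use the following {\em trimming} procedure twice. Given a large set, take a cluster $K'$ inside it on which each $w_i$ is constant. Shrink $K'$ so that it is still large but $|K'|=o(\min_i|K^i|)$. Delete from each $K^i$ the vertices of $K'$ and the at most $\Delta|K'|$ exceptions belonging to those vertices. This leaves clusters $\widetilde K^i$ such that all pairs between $K'$ and $\widetilde K^i$ have weight $w_i$.

Let $S$ be the set of vertices $u$ for which the number of indices $i$ with $w_i(u)=1$ is not exactly one.

\begin{claim}\label{exceptional}
The size of $S$ is bounded.
\end{claim}

{\em Proof.} Otherwise $S$ is large along a subsequence, and we apply trimming to it. If no $w_i$ equals $1$ on $K'$, then $K',\widetilde K^1,\dots,\widetilde K^m$ contradict the maximality of $m$. If $w_i=w_j=1$ on $K'$ with $i\ne j$, then $K'\cup\widetilde K^i$ is a $1$-clique. A vertex of $\widetilde K^j$ has weight $1$ to all of $K'$ and weight at least $L$ to all of $\widetilde K^i$. This contradicts Claim \ref{almost}. \q

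Partition $V\setminus S$ into the sets $X^i=\{u\notin S:w_i(u)=1\}$. Note that $K^i\subseteq X^i$. For $u,v\in V\setminus S$, put $\overline M_{uv}=1$ if $u$ and $v$ lie in the same set $X^i$, including when $u=v$. Otherwise put $\overline M_{uv}=L$. Define
$$R=\overline M-M\quad\text{on }V\setminus S,$$
and let $F$ be the graph of pairs $u\ne v$ with $R_{uv}\ne0$.

The diagonal entries of $R$ are $1$. By Claim \ref{onecluster}, either $k=3$ or $m=1$. In both situations the following statements hold:
\begin{itemize}
\item $w_j(u)=\overline M_{uv}$ for $u\notin S$ and $v\in X^j$;
\item $F$ has no edge inside $K^1\cup\dots\cup K^m$;
\item $|R_{uv}|\ge d$ for every edge $uv$ of $F$.
\end{itemize}

\begin{claim}\label{degree}
The maximum degree of $F$ is bounded.
\end{claim}

{\em Proof.} Otherwise, along a subsequence, some vertex $u$ has a large set of neighbours in a single $X^j$. Apply trimming to this set. Then $K'\cup\widetilde K^j$ is a $1$-clique. The vertex $u$ has weight $w_j(u)$ to all but at most $\Delta$ vertices of $\widetilde K^j$, and to no vertex of $K'$. This contradicts Claim \ref{almost}. \q

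\begin{claim}\label{psd}
For large $n$, the components of $F$ have bounded size and $R$ is positive semidefinite.
\end{claim}

{\em Proof.} Fix $s$. We first show that for large $n$, every principal submatrix $R_U$ with $|U|\le s$ is positive semidefinite. Only finitely many such matrices are possible. So if the statement fails, then along a subsequence one fixed matrix $R_U$ occurs, together with a fixed vector $z$ satisfying $z^TR_Uz<0$.

Let $\widehat K^i$ be obtained from $K^i$ by deleting $U$ and its neighbours in $F$. This set is large by Claim \ref{degree}. Let $\sigma_i$ be the sum of $z$ over $U\cap X^i$. Extend $z$ to a vector $\widehat z$ by putting $-\sigma_i/|\widehat K^i|$ on each vertex of $\widehat K^i$ and $0$ elsewhere. Then $\widehat z$ has sum zero on every $X^i$, so $\widehat z^T\overline M\widehat z=0$. By Fact \ref{reduced} ii),
$$0\le-\widehat z^TM\widehat z=\widehat z^TR\widehat z=z^TR_Uz+\sum_{i=1}^m\frac{\sigma_i^2}{|\widehat K^i|}.$$
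The last sum tends to zero, which is a contradiction.

Now suppose that $U$ induces a path on five vertices in $F$. Let $z$ have absolute values $1,\sqrt3,2,\sqrt3,1$ along the path, with signs chosen so that $R_{uv}z_uz_v<0$ on each edge. Then
$$z^TR_Uz\le12-12\sqrt3\,d<0,$$
since $\sqrt3\,d=1.013\ldots$ So for large $n$ there is no such path, and every component of $F$ has diameter at most $3$. By Claim \ref{degree}, the components have size at most some constant $s$. The matrix $R$ is block diagonal over the components, and each block is positive semidefinite by the first part of the proof. \q

We can now finish the proof of the lemma. Pass to a subsequence on which $|S|$ is constant, and identify $S$ with a fixed set. The {\em type} of a vertex $u\in X^i$ consists of the index $i$ and the list of weights $(M_{uv})_{v\in S}$. There are boundedly many types. We may assume that the set of vertices of each type is either large or of bounded size.

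Let $S'$ be the union of $S$ and all components of $F$ that contain a vertex of a bounded type. By Claims \ref{exceptional} and \ref{psd}, the size of $S'$ is bounded. No edge of $F$ joins $S'\setminus S$ to $V\setminus S'$. Hence the weights from a vertex outside $S'$ to the vertices of $S'$ depend only on its type.

Define a $k$-matrix $M^*$ whose vertices are the elements of $S'$ and the large types. On $S'$ it agrees with $M$. Between $S'$ and a type it has the common weights just described. Between two types, and on the diagonal entry of a type, it has the corresponding value of $\overline M$. Passing to a final subsequence, we may assume that $M^*$ does not depend on $n$.

Let $x$ be optimal for $M$, and let $x'$ agree with $x$ on $V\setminus S'$ and vanish elsewhere. Let $x^*$ agree with $x$ on $S'$, and give each large type the total mass of its vertices outside $S'$. By Claim \ref{psd},
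$$\lambda_n=(x^*)^TM^*x^*-(x')^TRx'\le\lambda(M^*).$$

Conversely, fix $s$. By Claim \ref{degree}, for large $n$ the graph $F$ has an independent set outside $S'$ with $s$ vertices of each large type. Take an optimal vector of $M^*$ and spread the mass of each type evenly over its $s$ chosen vertices. This gives $\lambda_n\ge\lambda(M^*)-1/s$. Therefore $\alpha=\lambda(M^*)\in\Lambda_k$, and $\lambda_n\le\alpha$ for all large $n$ in the subsequence. \q

\end{document}
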